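\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Coideals of PBW generators]{Coideals of PBW generators and\\ Dolbeault complexes of quantum flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 17B37; Secondary 16T05, 16S37, 58B32.}
\keywords{Quantum group, Coideal, PBW basis, Differential calculus.}

\begin{abstract}
We find all systems of PBW generators of $U_q^+(\mathfrak g)$ that span a left coideal and obey
quadratic-linear relations. They exist if and only if $\mathfrak g$ is not of type $G_2,$ $F_4,$ or $E_8.$
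More generally, for every quantum flag manifold we classify the covariant Dolbeault complexes of classical dimension.
\end{abstract}
\maketitle

\section{Introduction}

We decide when the positive part $U^+$ of a quantum group $U_q(\mathfrak g)$ contains a full analog
of the Lie algebra $\n,$ and we list all such analogs. The subspace $\n\subset U(\n)$ has one basis vector
for each positive root, it spans a coideal together with $1,$ and its commutation relations are quadratic-linear.
In the series $A,B,C,D,$ V.K. Kharchenko \cite{Kh} exhibited PBW generators $u[k,m]$ with the first two properties.
Indeed, in his formula
$$
\Delta (u[k,m])=u[k,m]\otimes 1+g_{km}\otimes u[k,m]+\sum _{i=k}^{m-1}\tau _i(1-q^{-1})g_{ki}\, u[i+1,m]\otimes u[k,i]
$$
only PBW generators occur in the right tensor factors. All three properties are needed to quantize
the Dolbeault complex of a flag manifold. We solve this problem for all simple $\mathfrak g$ and all parabolic subalgebras.

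Let $I$ be the Dynkin diagram, numbered as in \cite{Bou}, and let $S\subset I.$ Denote by $\Phi(S)$ the set of positive roots
whose support is not contained in $S,$ by $\n_S$ the nilradical with these roots, and by $A(S)\subset U^+$ its standard
quantization (see \S\ref{par}). Throughout, $q$ is not a root of $1.$

\begin{definition}\label{tan}
A {\it tangent space} for $S$ is a graded subspace $T\subset A(S)$ which has the same character as $\n_S,$
is stable under the adjoint action of the Levi subalgebra, and is such that $T\oplus \kk$ is a left coideal. We put
$$
R(T)=\{ r\in T\otimes T\mid \mult (r)\in T\},
$$
and denote by $\Lambda (T)$ the quadratic algebra on $T^*$ with the relations $R(T)^{\perp}.$
We call $T$ {\it flat} if $R(T)$ has the same character as $\Lambda ^2\n_S.$
\end{definition}

The algebra $\Lambda (T)$ is the fiber of the Dolbeault complex defined by $T,$ see Section \ref{calc}.
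Thus $T$ is flat if the $(0,2)$-forms have the classical dimension, weight by weight.

A vertex $i$ of a connected diagram $J$ is {\it admissible} if either $\alpha _i$ has coefficient $1$ in the highest root
(the {\it cominuscule} case), or $J=C_n,$ $n\geq 2,$ and $i=1$ (the {\it symplectic} case).
In the first case, let $P(J,i)$ be the module generated by $E_i$ under the adjoint action of the Levi subalgebra of $J\setminus \{i\}.$
In the second case, we add to this module the comonomial $(1\,2\ldots n\ldots 2\,1).$
Suppose that $I\setminus S=\{i_1,\ldots ,i_r\},$ and that each $i_t$ is admissible in the connected component $J_t$ of
$I\setminus \{i_1,\ldots ,i_{t-1}\}$ containing it. Then we call
\begin{equation}\label{tow}
T=P(J_1,i_1)\oplus P(J_2,i_2)\oplus \cdots \oplus P(J_r,i_r)
\end{equation}
a {\it tower} for $S.$

\begin{theorem}\label{main}
Let $\mathfrak g$ be simple and $S\neq I.$ Every tower is a tangent space. For a tangent space $T$ the following are equivalent:

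{\rm (i)} $T$ is flat;

{\rm (ii)} $T$ is a tower;

{\rm (iii)} the ordered monomials in a homogeneous basis of $T$ form a basis of $A(S),$ the relations $r=\mult (r),$
$r\in R(T),$ define $A(S),$ and $\Lambda (T)$ is a Koszul algebra with the same bigraded character as $\Lambda \n_S^*.$
\end{theorem}

\begin{theorem}\label{list}
A flat tangent space for $S\neq I$ exists if and only if $X=I\setminus S$ appears in the following table.
The last column gives the number of flat tangent spaces for the full flag manifold; $c_n=\frac{1}{n+1}\binom{2n}{n}.$
\begin{center}\small
\begin{tabular}{l|p{6.1cm}|l}
type & allowed sets $X$ & number for $S=\emptyset$\\ \hline
$A_n$ & all & $c_n$\\
$B_n$ & $\{1,\ldots ,k\}$ and $\{1,\ldots ,n-2,n\}$ & $2$\\
$C_n$ & $\{1,\ldots ,k\}$ and all $X$ containing $n$ & $c_0+\cdots +c_{n-1}$\\
$D_n$ & $\{1,\ldots ,k\}$ and all $X$ meeting $\{n-1,n\}$ & $1+2(c_2+\cdots +c_{n-1})$\\
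$E_6$ & $\{i\}\cup X'$ with $i\in \{1,6\}$ and $X'$ empty or allowed in $I\setminus \{i\}=D_5$ & $86$\\
$E_7$ & $\{7\}\cup X'$ with $X'$ empty or allowed in $E_6$ & $86$\\
$G_2,F_4,E_8$ & none & $0$
\end{tabular}
\end{center}
\end{theorem}

For full flag manifolds we also prove that, outside type $A,$ none of these complexes extends to a
double complex of classical dimension (Proposition \ref{double}).

Let us recall the earlier work. The correspondence between coideals and covariant differential calculi goes back to
S.L. Woronowicz \cite{Wor}. K. Schm\"udgen and A. Sch\"uler \cite{SS} constructed one-sided covariant calculi of classical
dimension on $SL_q(N).$ I. Heckenberger and S. Kolb \cite{HK} constructed the de Rham complex of the irreducible quantum flag manifolds;
these correspond to towers with one cominuscule step. R. \'O Buachalla and P. Somberg \cite{OS} obtained a Dolbeault complex of
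classical dimension for the full flag manifolds of type $A$ from Lusztig's root vectors.
A. Carotenuto, C. Hohlweg, and P. Papi \cite{CHP} study the tangent spaces spanned by Lusztig's root vectors in terms of convex orders.
A coproduct formula in type $G_2$ is due to Kharchenko and C. Vay \cite{KV}.
Finally, the flatness problem for the braided symmetric algebra of a single module was studied by
A. Berenstein and S. Zwicknagl \cite{BZ}, \cite{Zw}. Our Lemma \ref{anti} is close to it in spirit, although the proof does not use their results.

A tower all of whose steps are cominuscule is spanned by Lusztig's root vectors, and its flatness follows from standard facts.
The main point of Theorem \ref{main} is the converse, where $T$ is an arbitrary subspace. The symplectic step shows that Lusztig's root vectors
do not suffice: it requires the generator which Kharchenko defines by a modified bracket.

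As in \cite{Kh}, we work in the shuffle representation. We first find the relations in a tower (Lemma \ref{rel}) and deduce the PBW property
(Proposition \ref{pbw}). Next we prove that a flat tangent space singles out a vertex, namely the common last letter of
certain comonomials (Proposition \ref{last}). Then we show that this vertex is admissible (Proposition \ref{adm});
here all cases but two are handled at once by the square of the antipode. The theorems follow by induction on the rank.

\section{Preliminaries}

\subsection{Quantum Borel algebra}
The field $\kk$ has characteristic $0.$ The invariant form is normalized by $(\alpha ,\alpha )=2$ for short roots, and $d_i=(\alpha _i,\alpha _i)/2.$
We use the conventions of \cite{Jan} for $U=U_q(\mathfrak g)$:
$$
\Delta (E_i)=E_i\otimes 1+K_i\otimes E_i,\qquad K_iE_jK_i^{-1}=q^{(\alpha _i,\alpha _j)}E_j.
$$
The antipode is $\mathcal S,$ and $(\ad a)b=\sum a_{(1)}b\,\mathcal S(a_{(2)}).$ The weight of a homogeneous element $x$ is $|x|.$
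The algebra $U^+$ is a domain with the character of the symmetric algebra of $\n.$
For a connected $J\subset I,$ the sum $\alpha _J=\sum _{j\in J}\alpha _j$ is a root.

\subsection{Shuffle representation}
Define operators on $U^+$ by $\partial _iE_j=\partial '_iE_j=\delta _{ij}$ and
\begin{equation}\label{leib}
\partial _i(xy)=\partial _i(x)y+q^{(\alpha _i,|x|)}x\,\partial _i(y),\qquad
\partial '_i(xy)=q^{(\alpha _i,|y|)}\partial '_i(x)y+x\,\partial '_i(y).
\end{equation}
We identify an element $x$ of degree $m$ with the linear combination of {\it comonomials}
$\sum (\partial _{i_m}\cdots \partial _{i_1}x)\,(i_1\ldots i_m).$ This is the shuffle representation, and it is faithful \cite{Ros}, \cite{Lec}.
The operator $\partial _i$ erases a first letter $i$ and kills the other comonomials, while $\partial '_i$ does the same with the last letter.
The $\partial _i$ satisfy the quantum Serre relations; in particular, $\partial _i\partial _j=\partial _j\partial _i$ for nonadjacent $i,j.$
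A graded subspace of $U^+$ is a left coideal if and only if it is stable under all $\partial _i.$ By \cite[6.17]{Jan},
\begin{equation}\label{com}
xF_i-F_ix=(q^{d_i}-q^{-d_i})^{-1}\bigl(\partial '_i(x)K_i-K_i^{-1}\partial _i(x)\bigr).
\end{equation}
If $(\alpha _i,|x|)=d_i,$ then (\ref{leib}) gives
\begin{align}
\partial _i^2(E_ix)&=q^{d_i}\partial _i^2(xE_i)=(1+q^{2d_i})\,\partial _ix &&\hbox{ provided that }\partial _i^2x=0,\label{two}\\
\partial _i'^2(xE_i)&=q^{d_i}\partial _i'^2(E_ix)=(1+q^{2d_i})\,\partial '_ix &&\hbox{ provided that }\partial _i'^2x=0.\label{two2}
\end{align}

\subsection{Parabolic subalgebras}\label{par}
The Levi subalgebra $U_S$ is generated by all $K_i^{\pm 1}$ and by $E_j,F_j,$ $j\in S.$ Put $U_S^+=U_S\cap U^+$ and
$A(S)=\bigcap _{j\in S}\ker \partial '_j.$ Thus $x\in A(S)$ if and only if no comonomial of $x$ ends in a letter from $S.$
We use the following standard facts \cite[Chapters 5, 6, 8]{Jan}, \cite{LS}.

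(A1) $A(S)$ is a subalgebra stable under all $\partial _i.$ The multiplication $A(S)\otimes U_S^+\to U^+$ is bijective.

(A2) $A(S)$ is a locally finite $\ad U_S$-module. By (\ref{com}), on each weight space $\ad F_j,$ $j\in S,$ is a nonzero multiple of $\partial _j.$
Finite-dimensional $U_S$-modules of type $1$ are semisimple, and the simple ones have the classical characters.

(A3) There are an ordering $\beta _1,\beta _2,\ldots $ of $\Phi (S)$ and nonzero root vectors $E_{\beta _r}\in A(S)$ such that, for $r<s,$
the element $E_{\beta _s}E_{\beta _r}$ is a nonzero multiple of $E_{\beta _r}E_{\beta _s}$ plus a polynomial in the $E_{\beta _t},$ $r<t<s.$

(A4) The roots with prescribed coefficients outside $S,$ not all zero, are the weights of a simple module over the Levi subalgebra of
$\mathfrak g$ \cite{ABS}. Hence they have a least element, and it is the only one from which no $\alpha _j,$ $j\in S,$ can be subtracted.

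When $S=I\setminus \{i\},$ we call the coefficient of $\alpha _i$ in a weight its {\it level}. We write $A=A(S)=\bigoplus A_m$ and
$\n_S=\bigoplus \n_m$ for the decompositions by level, and put $V=A_1.$ By (A1), $V$ has the character of $\n_1,$ and $A_2$ has that of
$\n_2\oplus S^2\n_1.$ So $V$ is the simple module generated by $E_i.$ Its weight spaces are one-dimensional, and $A_0=\kk.$ Therefore
\begin{equation}\label{V}
\partial _lV_\beta =V_{\beta -\alpha _l}\ \hbox{ for } l\neq i \hbox{ and } V_\beta \neq 0;\qquad \partial _iV_\beta =0\ \hbox{ for }\beta \neq \alpha _i.
\end{equation}

\subsection{Flatness}
A tangent space $T$ is flat if and only if $T+T^2$ has the character of $\n_S\oplus S^2\n_S.$ We often use the following consequence.

$(*)$ {\it Let $T$ be flat. Suppose that $\mu +\nu ,$ where $\mu \neq \nu $ are in $\Phi (S),$ is not a root and has no other decomposition
into a sum of two positive roots. Then $T_\mu T_\nu =T_\nu T_\mu .$}

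If $S=\emptyset $ and $J\subset I,$ then the {\it restriction} $T\cap U_J^+$ of a flat tangent space is a flat tangent space for the diagram $J.$

\section{Relations and PBW generators of a tower}

Consider first the symplectic case $I=C_n,$ $i=1.$ Let $N_k=\{x\in A\mid \partial _1'^{\,k+1}x=0\}.$ Under the pairing of $U^+$ with $U^-,$ this space is the annihilator of
the left ideal generated by $F_1^{k+1}$ and $F_l,$ $l\neq 1.$ Hence it is dual to the simple module of highest weight $k\omega _1.$
It is stable under all $\partial _l,$ and $N_1N_1\subset N_2$ by (\ref{leib}).

The weights of the vector representation form a chain. So $N_1$ has a basis $x_0=1,$ $x_1,\ldots ,x_{2n-1},$ where $x_a$ is the comonomial formed by
the last $a$ letters of $z=(1\,2\ldots n\ldots 2\,1).$ In particular, $z\in U^+$ and $N_1=\kk \oplus V\oplus \kk z=\kk \oplus P(C_n,1).$
The element $z$ is killed by $\partial _l,$ $l\neq 1,$ and its weight is orthogonal to these $\alpha _l.$ Thus it spans a one-dimensional $\ad U_S$-module.

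It follows that, in both admissible cases, $P(J,i)\oplus \kk $ is a left coideal stable under $\ad U_{J\setminus \{i\}},$
and the weights of $P(J,i)$ are the roots of $J$ of positive level. If $j\notin J$ is not adjacent to $J,$ then $\ad E_j$ and $\ad F_j$ kill $P(J,i).$
Consequently every tower is a tangent space.

\begin{lemma}\label{rel}
Let $T$ be a tower with a homogeneous basis $x_\beta .$ There is an integer-valued function $h$ on $\Phi (S)$ such that, for all $\mu \neq \nu $ and suitable
scalars $\lambda \neq 0,$
\begin{equation}\label{tri}
x_\mu x_\nu -\lambda x_\nu x_\mu \in T+\sum \kk \,x_\eta x_\kappa .
\end{equation}
The sum is over $\eta +\kappa =\mu +\nu $ with $h(\eta )+h(\kappa )<h(\mu )+h(\nu ).$
\end{lemma}
\begin{proof}
a) Let $T=P(J,i)$ be cominuscule. The $x_\beta $ are proportional to the root vectors of (A3). All of them have level $1,$ so that the
polynomials in (A3) are quadratic. Take $h(\beta _r)=3^r.$

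b) Let $T=P(C_n,1).$ Put $a'=2n-1-a,$ and let $h$ take the value $\min (a,a')$ on the weight of $x_a.$ The nonzero weights of the module of highest
weight $2\omega _1$ have multiplicity one. Hence $x_ax_b$ and $x_bx_a$ are proportional whenever $b\neq a'.$
For $0\leq a\leq n-2,$ apply $\partial _{a+1}$ to the relation $x_{a+1}x_{a'}=\lambda x_{a'}x_{a+1}.$ With $b=a+1$ we get
$$
x_bx_{b'}-\lambda 'x_{b'}x_b\in \kk \,x_ax_{a'}+\kk \,x_{a'}x_a,\qquad \lambda '\neq 0.
$$
For $a=0$ the right-hand side is $\kk z\subset T.$ This proves (\ref{tri}).

c) In general write $T=P\oplus T'',$ where $P$ is the first summand of (\ref{tow}). By induction we have functions $h'$ for $P$ and $h''$ for $T''.$
Let $x\in P$ and $y\in T''$ be homogeneous. The space $P$ is stable under $\ad U_{I\setminus \{i_1\}},$ and $T''\oplus \kk $ is a left coideal. Therefore
\begin{equation}\label{mix}
yx=\sum (\ad y_{(1)})(x)\,y_{(2)}=q^{(|y|,|x|)}xy+\sum x'y',
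\end{equation}
where $x'\in P,$ and $y'\in T''\oplus \kk $ has smaller height than $y.$ Take $h=h'$ on the roots of $P,$ and $h=h''+M\cdot {\rm height}$ on the roots of $T''.$
The relations inside $T''$ keep the form (\ref{tri}), and (\ref{mix}) has this form if $M$ is large.
\end{proof}

Every connected Dynkin diagram except $G_2,F_4,E_8$ has a cominuscule vertex, and none of these three is a proper subdiagram of a connected one.
Hence, if $I$ is connected and $S\neq I,$ then the diagram $S$ has a tower for the empty set.

\begin{proposition}\label{pbw}
Let $I$ be connected and $S\neq I.$ Every tower for $S$ satisfies condition {\rm (iii)} of Theorem $\ref{main}.$
\end{proposition}
\begin{proof}
Use induction on the length of a monomial, and then on the sum of the values of $h.$ By (\ref{tri}), each monomial of length $k$ in the $x_\beta $ is a
linear combination of ordered monomials of length at most $k.$ If $S=\emptyset ,$ then $T$ generates $U^+,$ and the number of ordered monomials
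of weight $\gamma $ is $\dim U^+_\gamma .$ So they form a basis. For general $S$ we extend $T$ to a tower for $\emptyset .$ We see that the ordered monomials in $T$
are independent, and by (A1) they form a basis of $A(S).$ In particular, the relations (\ref{tri}) define $A(S).$

Let $Q$ be the quadratic algebra on $T$ with the relations $R(T).$ It is spanned by the ordered monomials, and it maps onto the graded algebra
associated with the filtration of $A(S)$ by the powers of $T\oplus \kk .$ Hence the ordered monomials form a basis of $Q.$
The function $h$ defines a filtration of $Q$ whose associated graded algebra is a quantum affine space. Thus $Q$ is Koszul \cite[Chapter 4]{PP}.
The character of its quadratic dual $\Lambda (T)$ is determined by that of $Q,$ which is the character of the symmetric algebra of $\n_S.$
\end{proof}

\section{Shuffle representation of a flat tangent space}

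In this section and the next one, $I$ is connected, $S=\emptyset ,$ and $T$ is flat.

\begin{proposition}\label{last}
Suppose that the restrictions of $T$ to all proper connected subdiagrams are towers. Then there is a vertex $i$ such that, for every
root $\beta $ involving $\alpha _i,$ all comonomials of $T_\beta $ end in $i.$
\end{proposition}

\begin{proof}
We may assume $|I|\geq 2.$ For a proper connected $J,$ let $f(J)$ be the first vertex of the tower $T\cap U_J^+.$

a) Let $x$ span $T_{\alpha _I}.$ We claim that all comonomials of $x$ end in the same letter. Suppose the contrary.

If $\partial _lx\neq 0,$ then $\alpha _I-\alpha _l$ is a root. So $l$ is a leaf of $I,$ and the comonomials of $\partial _lx$ end in $f(I\setminus \{l\}).$
Hence there are leaves $l,m$ with $\partial _lx\neq 0,$ $\partial _mx\neq 0,$ and $f(I\setminus \{l\})\neq f(I\setminus \{m\}).$
Let $|I|\geq 3.$ Then $l,m$ are not adjacent. The element $\partial _m\partial _lx=\partial _l\partial _mx$ has positive degree, and its comonomials
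would have to end in two different letters. So it is zero, and (\ref{V}) implies $f(I\setminus \{l\})=m,$ $f(I\setminus \{m\})=l.$
If $p$ were a third leaf, then by (\ref{V}) both $\partial _l\partial _px$ and $\partial _m\partial _px$ would be nonzero, and $f(I\setminus \{p\})$
would be equal to both $m$ and $l.$ Thus, for any $|I|\geq 2,$ the diagram is a path with ends $l,m,$ and
$$
x=a\,(l\ldots m)+b\,(m\ldots l),\qquad ab\neq 0.
$$
Choose the notation so that the edge at $l$ is simple if $|I|\geq 3,$ and $\alpha _l$ is long if $|I|=2.$ Then $(\alpha _l,\alpha _I)=d_l.$
A weight $\nu $ with $0<\nu \leq \alpha _I+\alpha _l$ and with coefficient $2$ at $\alpha _l$ satisfies $\langle \nu ,\alpha _l^\vee \rangle \geq 3,$ so it is not a root.
Hence $(*)$ applies to $\alpha _l+\alpha _I,$ and $E_lx=\lambda xE_l.$ As $\partial _lx\neq 0$ and $\partial '_lx\neq 0,$ formula (\ref{two}) gives $\lambda =q^{d_l},$
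whereas (\ref{two2}) gives $\lambda =q^{-d_l}.$ This contradiction proves the claim.

Let $i$ be the last letter of $x,$ and use the notation $A,$ $V$ for this vertex. Then $x\in V.$ Erasing leaves one at a time and using (\ref{V}),
we get $T_{\alpha _J}=V_{\alpha _J}$ for every connected $J$ containing $i.$ Hence $f(J)=i$ for all such $J\neq I.$
This proves the proposition for $\alpha _I$ and for the roots with proper support.

b) Let $\beta \neq \alpha _I$ be a root with support $I,$ and let $x$ now span $T_\beta .$ We use induction on the height.
If $\beta -\alpha _l$ involves $\alpha _i,$ then $\partial _lx\in A.$ If $\partial _lx\in A$ for all $l,$ then $x\in A.$
So it remains to obtain a contradiction when $\beta $ has level $1$ and $y=\partial _ix\neq 0.$

In this case $\mu =\beta -\alpha _i$ is a root with support $L=I\setminus \{i\},$ and $y$ spans $T_\mu .$ Hence $i$ is a leaf; let $j$ be its neighbor.
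Since $\mu \neq \alpha _L,$ the diagram $L$ is not of type $A.$ So $|I|\geq 3,$ and the edge between $i$ and $j$ is simple.
For $l\neq i,$ the elements $\partial _lx$ and $\partial _l^2x$ lie in $V$ and have weights different from $\alpha _i.$ By (\ref{V}) they are killed by $\partial _i.$
The Serre relations now imply
\begin{equation}\label{y}
\partial _ly=0\ \ (l\neq j),\qquad \partial _jy\neq 0,\qquad \partial _j^2y=0.
\end{equation}

Put $k=f(L),$ so that $y\in P(L,k).$ By (\ref{V}) and (\ref{y}), $\mu -\alpha _l$ is not a root for $l\in L\setminus \{j,k\}.$
(If $\mu $ is the highest root in the symplectic case, then this is clear.)
By (A4), $\mu $ is the least root of $L$ with its coefficients at $\alpha _j$ and $\alpha _k.$ If both coefficients were $1,$ then $\mu $ would not exceed
the sum of the simple roots on the path from $j$ to $k,$ and we would have $\mu =\alpha _L.$ So one of them is at least $2.$

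If the coefficient at $\alpha _k$ is at least $2,$ then $(L,k)$ is symplectic and $y$ is proportional to its element $z.$ The first letter of $z$ is $k,$ hence $j=k.$
Thus in any case the coefficient at $\alpha _j$ is at least $2.$ Inspecting the Dynkin diagrams, we see that $j$ is cominuscule in $L$ except when
$(I,i)$ is $(C_n,1)$ or $(F_4,4).$

Let $(I,i)=(F_4,4).$ Then $L=B_3,$ $j=3,$ $k=1,$ and $\mu =\alpha _1+\alpha _2+2\alpha _3.$ By (\ref{V}), $\partial _3^2y\neq 0,$ contrary to (\ref{y}).

Let $(I,i)=(C_n,1).$ Then $\mu $ is the highest root of $L,$ and $\theta =\beta +\alpha _1$ is the highest root of $I.$
As $\theta -\alpha _l$ is a root only for $l=1,$ there is $w\in T_\theta $ with $\partial _1w=x$ and $\partial _2w=0.$
We have seen that $\partial _1\partial _2x=0.$ Applying the Serre relation
$\partial _2\partial _1^2-(q+q^{-1})\partial _1\partial _2\partial _1+\partial _1^2\partial _2=0$ to $w,$ we get $\partial _2y=0.$ This again contradicts (\ref{y}).
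\end{proof}

\section{Admissibility of the last letter}

Fix a vertex $i$ and use the notation $A,V,\n_m$ of \S\ref{par}. In this section we assume that
\begin{equation}\label{hyp}
T_\beta \subset A\ \hbox{ for all roots }\beta \hbox{ of positive level.}
\end{equation}
Let $T_{(m)}$ be the part of $T$ of level $m.$ Then $T_{(1)}=V.$ Condition (\ref{hyp}) passes to the restrictions to subdiagrams containing $i.$
We shall exclude the following pairs $(I,i).$
\begin{enumerate}
\item[(a)] The pairs for which $\omega _i$ is the highest root: $(B_n,2),$ $n\geq 3;$ $(D_n,2),$ $n\geq 4;$ $(E_6,2),$ $(E_7,1),$ $(E_8,8),$ $(F_4,1),$ $(G_2,2).$
\item[(b)] $(C_n,2),$ $n\geq 3,$ and $(F_4,4).$ Here $\omega _i$ is the highest short root.
\item[(c)] $(B_3,3)$ and $(G_2,1).$
\end{enumerate}

\begin{lemma}\label{anti}
The pair $(I,i)$ is not in the lists {\rm (a), (b)}.
\end{lemma}
\begin{proof}
Suppose that it is. Put $\delta =\omega _i,$ $d=d_i,$ $L=I\setminus \{i\}.$ In all these cases $\delta $ is a root of the same length as $\alpha _i,$ and
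no root has level greater than $2.$ The level of a weight $\nu $ equals $\langle \nu ,\delta ^\vee \rangle .$ So $\delta $ has level $2,$ and
$\nu \mapsto \delta -\nu $ permutes the roots of level $1.$ Consequently $V^*\simeq V\otimes \kk _{-\delta },$ where $\kk _{-\delta }$ is the
one-dimensional $U_L$-module of weight $-\delta ,$ and the highest weight of $V$ is $\delta -\alpha _i.$
By a {\it lowest vector} we mean a homogeneous element killed by all $F_l,$ $l\in L.$ Let $\beta _0$ be the least root of level $2.$

a) {\it The module $A_2$ has a unique submodule $Z$ with the character of $\n_2,$ and $T_{(2)}=Z.$}

In case (a), $\n_2$ is one-dimensional. The module $S^2\n_1$ has no one-dimensional component because $\n_1$ is simple and the bracket is a symplectic form on it.
The space $T_{(2)}=T_\delta $ is killed by $\partial _l,$ $l\in L,$ so that it equals $Z.$

For $(C_n,2)$ we have $\n_1=\kk ^2\otimes \kk ^{2n-4},$ and the components of $S^2\n_1$ have lowest weights $2\alpha _2,$ $\delta ,$ and (if $n\geq 4$)
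$\varepsilon _1+\varepsilon _2-\varepsilon _3-\varepsilon _4.$ For $(F_4,4),$ $\n_1$ is the spin module of $B_3,$ and $S^2\n_1$ has two components, with lowest weights
$2\alpha _4$ and $\delta .$ Thus, in case (b), $A_2=Z\oplus \kk _\delta \oplus C,$ where the lowest weights of $C$ are not roots.
The projection of $T_{(2)}$ to $C$ is stable under the $F_l$ and contains no nonzero lowest vector; hence it is zero. So $T_\beta =Z_\beta $ for $\beta \neq \delta .$
Finally, $\delta +\alpha _l$ is a root for some $l\in L,$ and $Z_\delta =\partial _lZ_{\delta +\alpha _l}\subset T.$

b) {\it Let $z$ span $Z_\delta .$ Then $\partial _iz\neq 0.$}

A nonzero lowest vector of $Z$ is killed by all $\partial _l,$ $l\in L,$ and therefore not by $\partial _i.$ By (\ref{leib}),
$\partial _i\circ \ad E_l=q^{(\alpha _i,\alpha _l)}\ad E_l\circ \partial _i$ for $l\in L.$ Hence $\partial _iZ$ is a nonzero $\ad U_L^+$-submodule of $V.$
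It contains the highest vector of $V,$ whose weight is $\delta -\alpha _i.$ This proves b).

c) Put $\gamma =\delta +\alpha _i.$ Since $\n_2=[\n_1,\n_1],$ the module $V\otimes V$ contains $Z.$ Hence $Z\otimes V$ contains $V\otimes \kk _\delta ,$
whose lowest weight is $\gamma .$ Write a nonzero lowest vector of $Z\otimes V$ in a weight basis of $V.$ A basis vector of minimal weight that occurs is
killed by all $F_l,$ so it is proportional to $E_i.$ It follows that the lowest vectors of weight $\gamma $ in $Z\otimes V$ form a line. The same holds for $V\otimes Z.$
These lines are spanned by
$$
\hat u=z\otimes E_i+\cdots ,\qquad \hat v=E_i\otimes z+\cdots ,
$$
where the omitted terms have $V$-factors of weight greater than $\alpha _i.$ Let $u,v\in A_3$ be the images under multiplication.
The operator $\partial _i$ kills these $V$-factors, and $\partial _i^2Z=0$ because $A_0=\kk .$ Thus (\ref{two}) gives
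$$
\partial _i^2v=q^d\,\partial _i^2u=(1+q^{2d})\,\partial _iz\neq 0.
$$
The part of $T+T^2$ of level $3$ is the $U_L$-module $ZV+VZ.$ By flatness it has the character of $Z\otimes V,$ and so it is isomorphic to $Z\otimes V.$
Hence its lowest vectors $u$ and $v$ are proportional, and
\begin{equation}\label{uv}
v=q^du\neq 0.
\end{equation}

d) Let $H$ be the Hopf algebra generated by $U_L^+$ and all $K_j^{\pm 1}.$ The algebra $A$ is the algebra of coinvariants of the
projection of the Borel subalgebra onto $H.$ By \cite{Rad}, it is a Hopf algebra in the category of Yetter--Drinfeld modules over $H,$ with the braiding and the antipode
$$
c(x\otimes y)=\sum (\ad x_{(-1)})(y)\otimes x_{(0)},\qquad \mathcal S_A(x)=\sum x_{(-1)}\mathcal S(x_{(0)}).
$$
The coaction is given by the weights and by the operators $\partial _l,$ $l\in L.$ Hence by (A2) both $c$ and $\mathcal S_A$ are $U_L$-linear.
A lowest vector $y\in A$ of weight $\nu $ has coaction $K_\nu \otimes y.$ So $\mathcal S_A(y)=K_\nu \mathcal S(y),$ and this is again a lowest vector of weight $\nu .$
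Let $\rho $ be half the sum of the positive roots. Since $\mathcal S^2(y)=q^{-(2\rho ,\nu )}y,$ we obtain
\begin{equation}\label{sq}
\mathcal S_A^2(y)=K_\nu \mathcal S^2(y)K_\nu ^{-1}=q^{e(\nu )}y,\qquad e(\nu )=(\nu ,\nu -2\rho ).
\end{equation}
The map $\mathcal S_A$ equals $-1$ on $V.$ By a), it acts on $Z$ as a scalar $\zeta ,$ and $\zeta ^2=q^{e(\beta _0)}$ by (\ref{sq}).

The element $c(\hat u)$ is a multiple of $\hat v.$ The action of $H$ does not lower weights, so that the term $E_i\otimes z$ of $c(\hat u)$ can come only from
$(\ad K_\delta )(E_i)\otimes z.$ Thus $c(\hat u)=q^d\hat v.$ Using $\mathcal S_A\circ \mult =\mult \circ (\mathcal S_A\otimes \mathcal S_A)\circ c$ and (\ref{uv}), we find
$$
\mathcal S_A(u)=-\zeta q^dv=-\zeta q^{2d}u.
$$
Now (\ref{sq}) gives $e(\gamma )=e(\beta _0)+4d.$ On the other hand, $e(\alpha _i)=0,$ so that $e(\gamma )=e(\delta )+2d.$ Hence $e(\beta _0)=e(\delta )-2d.$
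But $\beta _0=\delta -\eta ,$ where $\eta $ is a nonnegative combination of the $\alpha _l,$ $l\in L,$ and $(\delta ,\eta )=0.$ Therefore
$$
e(\beta _0)=e(\delta )+(\eta ,\eta )+2(\eta ,\rho )\geq e(\delta ).
$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{small}
The pair $(I,i)$ is not in the list {\rm (c)}.
\end{lemma}
\begin{proof}
Let $(I,i)=(B_3,3).$ The space $V$ is spanned by $(3),$ $(23),$ $(123).$ Neither $2\alpha _3$ nor $\alpha _1+2\alpha _3$ is a root, and
$\partial _1\partial _3=\partial _3\partial _1.$ Hence $T_{\alpha _2+2\alpha _3}$ and $T_{\alpha _1+\alpha _2+2\alpha _3}$ are spanned by
$$
x=(323),\qquad y=(1323)+(3123).
$$
By $(*),$ $xy=\lambda yx.$ We have $(\alpha _1,\alpha _2)=(\alpha _2,\alpha _3)=-2,$ $d_2=2,$ $d_3=1.$
Applying $\partial _1,$ we get $q^{-2}x^2=\lambda x^2,$ that is, $\lambda =q^{-2}.$ Applying $\partial _2\partial _3$ instead, we get $E_3y=\lambda yE_3,$ and then $\partial _1$
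gives $E_3x=\lambda xE_3.$ As $\partial _3^2(E_3x)=\partial _3^2(xE_3)=(1+q^2)\cdot (23),$ we have $\lambda =1.$ This is a contradiction.

Let $(I,i)=(G_2,1).$ The space $V$ is spanned by $(1),$ $(21).$ Since $2\alpha _1$ and $3\alpha _1$ are not roots, $T$ contains $x=(121)$ and $y=(1121).$
By $(*),$ $yx=\lambda xy.$ We have $(\alpha _1,\alpha _2)=-3,$ $d_1=1,$ $d_2=3.$ With $s=1+q^2+q^4,$ formula (\ref{leib}) gives
$$
\partial _1^3(yx)=q^{-1}s\cdot (21)^2,\qquad \partial _1^3(xy)=q^{-2}s\cdot (21)^2,
$$
so that $\lambda =q.$ Applying $\partial _2\partial _1$ instead, we get $yE_1=\lambda E_1y.$ Here $\partial _1^3(yE_1)=q^{-1}s\cdot (21)$ and
$\partial _1^3(E_1y)=s\cdot (21),$ so that $\lambda =q^{-1}.$ This is a contradiction.
\end{proof}

\begin{proposition}\label{adm}
Under the assumption {\rm (\ref{hyp})}, the vertex $i$ is admissible, and the part of $T$ of positive level equals $P(I,i).$
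\end{proposition}
\begin{proof}
Suppose that $i$ is not admissible. Then it lies in a connected subdiagram $J$ such that $(J,i)$ is in one of the lists (a), (b), (c).
Indeed, for an inner vertex of $B_n,$ $C_n,$ $D_n,$ or $F_4,$ or an inner vertex of $E_n,$ we can take $J$ of type $B_m,$ $C_m$ $(m\geq 3),$ or $D_m$ $(m\geq 4)$
with $i$ as the second vertex. The remaining nonadmissible vertices are leaves. For $(B_n,n),$ $n\geq 3,$ take $J=B_3;$ for $(E_7,2)$ and $(E_8,2)$ take $J=E_6;$
for $(E_8,1)$ take $J=E_7.$ The other leaves are themselves in the lists. Restricting $T$ to $J,$ we contradict Lemma \ref{anti} or Lemma \ref{small}.

In the cominuscule case the part of positive level is $T_{(1)}=V=P(I,i).$ In the symplectic case there is one more root, the highest root $\theta .$
The space $T_\theta $ is killed by $\partial _l,$ $l\neq 1,$ and $\partial _1T_\theta \subset V_{\theta -\alpha _1}=\kk x_{2n-2}.$ Hence $T_\theta =\kk z.$
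\end{proof}

\section{Classification of flat tangent spaces}

\begin{proof}[Proof of Theorem $\ref{main}$]
The implication (ii)$\Rightarrow $(iii) is Proposition \ref{pbw}, and (iii)$\Rightarrow $(i) is evident. Let us prove (i)$\Rightarrow $(ii).

For $S=\emptyset $ we use induction on $|I|.$ By Propositions \ref{last} and \ref{adm}, $T$ is the direct sum of $P(I,i),$ for an admissible $i,$ and of its restrictions
to the connected components of $I\setminus \{i\}.$ These restrictions are towers, hence so is $T.$

For general $S,$ choose a tower $T'\subset U_S^+$ of the diagram $S$ for the empty set. It is flat by Proposition \ref{pbw}, applied to each component of $S.$
The space $\widetilde T=T\oplus T'$ is a tangent space for $\emptyset .$ Formula (\ref{mix}) shows that $T'T\subset T+TT'.$ By (A1),
$$
\widetilde T+\widetilde T^2=(T+T^2)\oplus TT'\oplus (T'+T'^2),\qquad TT'\simeq T\otimes T'.
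$$
Thus $\widetilde T$ is flat, and so it is a tower. Consider one of its steps $P(J,i),$ and let $\theta $ be the highest root of $J.$
If $J\not\subset S,$ then $\widetilde T_\theta \subset T\subset A(S).$ The comonomials of $\widetilde T_\theta $ end in $i,$ hence $i\notin S.$
Therefore the steps with $J\not\subset S$ remove exactly the vertices of $I\setminus S,$ and their sum is $T.$
\end{proof}

\begin{proof}[Proof of Theorem $\ref{list}$]
All vertices of $A_n$ are admissible. In the other diagrams the admissible vertices are: $1$ in $B_n,$ $n\geq 3;$ $1,n$ in $C_n,$ $n\geq 2;$
$1,n-1,n$ in $D_n;$ $1,6$ in $E_6;$ $7$ in $E_7.$ There are none in $G_2,F_4,E_8.$ Removing them one at a time gives the second column.

A tower determines its first vertex as the last letter of $T_\theta ,$ where $\theta $ is the highest root. So the numbers $t$ of towers for $S=\emptyset $ satisfy
$$
t(A_n)=\sum _{i=1}^nt(A_{i-1})\,t(A_{n-i}),\qquad t(C_n)=t(C_{n-1})+t(A_{n-1}),
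$$
$$
t(B_n)=t(B_{n-1})\ \ (n\geq 3),\qquad t(D_n)=t(D_{n-1})+2t(A_{n-1}),
$$
and $t(E_7)=t(E_6)=2t(D_5).$ Here $t(A_0)=1,$ $C_1=A_1,$ $B_2=C_2,$ $D_3=A_3.$ This gives the third column.
\end{proof}

{\bf Remark 1.} The shuffle formulas of \cite{Kh} show that, for the standard parameters, Kharchenko's generators of types $C_n$ and $D_n$
span the tower obtained by removing $1,2,\ldots ,n$ in this order. In type $C_n$ his modified bracket produces the comonomial $z,$ and Proposition \ref{adm}
shows that this choice is forced. The smallest tower that starts at an inner vertex is in type $A_3.$ It is spanned by the four entries
$(2),$ $(12),$ $(32),$ $(132)+(312)$ of a quantum $2\times 2$ matrix and by $(1),$ $(3).$

{\bf Remark 2.} Tangent spaces for $S=\emptyset $ exist in every type, so that in $G_2,F_4,E_8$ it is flatness that fails.
Indeed, in the quantum adjoint module choose a vector $h$ of weight $0$ with $F_ih\neq 0$ for all $i.$
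Then $U^-h$ is the sum of $\kk h$ and the negative root spaces, and its dual space is a left coideal $\kk \oplus T\subset U^+.$

\section{Differential calculi}\label{calc}

Let $\kk =\mathbb C,$ and let $\mathcal O=\mathcal O_q(G).$ We recall how a tangent space $T$ gives a complex; see \cite[Chapter 14]{KS} and \cite{OS},
where left and right are interchanged. The elements $a\in \ker \varepsilon $ annihilated by $T$ form a left ideal of $\mathcal O,$ which defines a right covariant
first order differential calculus. The invariant forms of its universal higher order calculus are obtained from the tensor algebra of $T^*$
by factoring out the functionals $r\mapsto \langle \mult (r),a\rangle $ on $T\otimes T,$ for these $a.$ The common kernel of the functionals is $R(T).$
Thus the algebra of invariant forms is $\Lambda (T).$

Since $T$ is $\ad U_S$-stable, $U_S$ acts on this calculus. The invariants form a covariant differential graded algebra $\Omega ^{0,\bullet }(T)$
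over the quantum flag manifold $\mathcal O^{U_S}.$ This is the {\it Dolbeault complex} of $T.$ Its component of degree $k$ is the homogeneous vector bundle
with the fiber $\Lambda ^k(T).$ In these terms, Theorems \ref{main} and \ref{list} say the following.
{\it The complex $\Omega ^{0,\bullet }(T)$ has the classical dimension in degree $2,$ weight by weight, if and only if it has it in all degrees,
and this happens exactly for the towers.} For example, a maximal parabolic subalgebra admits such a complex only if it is cominuscule or
it is the one that defines $\mathbb P^{2n-1}$ as a homogeneous space of $Sp_{2n}.$

Finally, consider double complexes on the full flag manifold. Let $T^-$ be a finite-dimensional graded subspace of the subalgebra generated by the $F_iK_i.$
Assume that $T^-$ contains all $F_iK_i$ and has no component of weight zero; a tangent space for the opposite nilradical is of this kind.
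Elements of $U$ act as functionals on the flag manifold through $\overline U=U/\sum _i(K_i-1)U.$ In a bigraded calculus with the tangent space $T\oplus T^-,$
the fiber of the $(1,1)$-forms is dual to a subspace of
$$
R^{1,1}=\{r\in (T\otimes T^-)\oplus (T^-\otimes T)\mid \mult (r)\in T+T^-\hbox{ in }\overline U\}.
$$
The classical dimension of this fiber is $\dim T\cdot \dim T^-.$

\begin{proposition}\label{double}
Let $\mathfrak g$ be simple, and let $T$ be a flat tangent space for $S=\emptyset .$ If $\dim R^{1,1}\geq \dim T\cdot \dim T^-,$ then $\mathfrak g$ is of type $A.$
\end{proposition}
\begin{proof}
The triangular decomposition identifies $\overline U$ with $U^-\otimes U^+.$ So $T^-\otimes T$ embeds in $\overline U,$ and its image meets $T+T^-$ trivially.
Hence the projection $R^{1,1}\to T\otimes T^-$ is injective, and by the assumption it is bijective. Thus $TT^-\subset T^-T+T+T^-$ in $\overline U.$
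Apply this to $x\cdot F_iK_i$ for a homogeneous $x\in T.$ Since $\partial _ix\in T\oplus \kk ,$ formula (\ref{com}) shows that $\partial '_ix\in T\oplus \kk $ as well.

By Theorem \ref{main}, $T$ is a tower; in particular $I\neq G_2.$ Let $i$ be its first vertex. Suppose that $I$ has a branch vertex $b.$
By (\ref{V}), $T_{\alpha _I}$ involves a comonomial that ends in the path from $b$ to $i.$ Erasing this path by the operators $\partial '_l,$ we obtain a nonzero
element of $T$ whose weight has disconnected support. This is impossible.

Suppose that $I$ contains $B_2,$ with a short vertex $a$ and a long vertex $b.$ The restriction of $T$ to $B_2$ is one of two towers.
The first contains $(aab),$ and $\partial '_b(aab)=(aa)\notin T.$ The second contains $(aba)$ and $(ba),$ and $\partial '_a(aba)=(ab)\notin T.$
Hence $I$ has neither a branch vertex nor a multiple edge.
\end{proof}

{\bf Remark 3.} We have not classified the double complexes on partial flag manifolds. Nor do we treat roots of $1,$ or
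tangent spaces whose $(0,2)$-forms have the classical total dimension but a different character.

\end{document}
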